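\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\Sz}{\mathcal{S}_0}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fractional limit formulae via one multiplier]{The fractional
Bourgain--Brezis--Mironescu--Maz'ya--Shaposhnikova limit formulae via one
Fourier multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dom\'inguez and Milman used interpolation and extrapolation to show that the
normalized Butzer seminorms recover $\|(-\Delta)^{t/2}f\|_{L^p}$ and
$\|f\|_{L^p}$, up to constants, at the two ends of the smoothness range. We
give a short direct proof, valid for all $t>0$, which also evaluates both
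limits. It consists of one multiplier estimate and dominated convergence.
The same estimate, together with Plancherel's identity and H\"older's
inequality, gives their fractional convergence theorem.
\end{abstract}

\maketitle

\section{Preamble}

\subsection{The classical limit formulae}

Let $1<p<\infty$. Two well-known theorems describe how the Gagliardo seminorm
\[
\|f\|_{\dot W^{s,p}}=\bigg(\int_{\R^n}\int_{\R^n}
\frac{|f(x+h)-f(x)|^p}{|h|^{n+sp}}\,dx\,dh\bigg)^{1/p},\qquad 0<s<1,
\]
of a function $f\in W^1_p(\R^n)$ degenerates at the ends of the range of $s$.
Bourgain, Brezis and Mironescu \cite{BBM} found that
$(1-s)^{1/p}\|f\|_{\dot W^{s,p}}$ tends to a fixed multiple of
$\|\nabla f\|_p$ as $s\to1^-$. Maz'ya and Shaposhnikova \cite{MS} found that
$s^{1/p}\|f\|_{\dot W^{s,p}}$ tends to a fixed multiple of $\|f\|_p$ as
$s\to0^+$. Milman \cite{M} later explained both facts as continuity properties
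of interpolation scales.

\subsection{Butzer seminorms and the fractional formulae}

Brazke, Schikorra and Yung \cite{BSY} asked whether there is a similar theory
with $(-\Delta)^{t/2}$ in place of the gradient. Dom\'inguez and Milman
\cite{DM} showed that there is, provided that first differences are replaced by
the fractional differences (cf.\ \cite{BW})
\begin{equation}\label{diff}
\Delta_h^tf(x)=\sum_{j=0}^\infty(-1)^j\binom tj f\big(x+(t-j)h\big),\qquad t>0.
\end{equation}
For $0<s<t$ they introduced the \emph{Butzer seminorm} and its inhomogeneous
companion,
\begin{align}
\|f\|_{\dot W^{s,p},t}&=\bigg(\int_{\R^n}
\frac{\|\Delta_h^tf\|_p^p}{|h|^{n+sp}}\,dh\bigg)^{1/p},\label{butzer}\\
\|f\|_{W^{s,p},t}&=\big(s(t-s)p\big)^{-1/p}\|f\|_p+\|f\|_{\dot W^{s,p},t}.
\label{inhom}
\end{align}
Their limit theorem \cite[Theorem 3.4]{DM} states that, for $0<t\le1$ and $f$
in the Bessel potential space $H^{t,p}$,\footnote{All function spaces are over
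$\R^n$. We write $A\lesssim B$ if $A\le CB$, where $C$ depends only on $n,p,t$,
and $A\approx B$ if $A\lesssim B\lesssim A$.}
\begin{equation}\label{DM1}
\lim_{s\to t^-}(t-s)^{\frac1p}\|f\|_{\dot W^{s,p},t}\approx
\|(-\Delta)^{\frac t2}f\|_p,\qquad
\lim_{s\to0^+}s^{\frac1p}\|f\|_{\dot W^{s,p},t}\approx\|f\|_p,
\end{equation}
and
\begin{equation}\label{DM2}
\lim_{s\to t^-}(t-s)^{\frac1p}\|f\|_{W^{s,p},t}\approx\|f\|_{H^{t,p}},\qquad
\lim_{s\to0^+}s^{\frac1p}\|f\|_{W^{s,p},t}\approx\|f\|_p.
\end{equation}
They also proved a convergence theorem for sequences with bounded normalized
seminorms \cite[Theorem 3.2]{DM}.

The proof of \eqref{DM1} in \cite{DM} identifies \eqref{butzer} with a real
interpolation norm and then applies the continuity theorem of \cite{M}. It
relies on the equivalence of the $K$-functional of $(L^p,\dot H^{t,p})$ with
the fractional modulus of smoothness and with its averaged version
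\cite{Wi,KT}. The convergence theorem requires, in addition, Triebel--Lizorkin
spaces and embeddings of interpolation spaces with sharp constants.

Two later works are close to ours. Dom\'inguez, Li, Tikhonov, Yang and Yuan
\cite{DLTYY} obtained exact limit formulae for fractional powers of semigroup
generators, including the generator of translations on the line. Dom\'inguez and
Milman \cite{DM26} treat $\Gamma$-convergence of Butzer seminorms by means of
variational $K$-functionals, and describe a general way to pass from
equivalences to exact limits. We therefore claim no priority for exact
constants. Our contribution is the proof.

\subsection{A direct approach}

In polar coordinates, each normalized seminorm in \eqref{DM1} is an average over
$|h|$ that concentrates at $0$ or at $\infty$. So it is enough to understand
$\Delta_h^tf$ for very small and very large $h$. For large $h$, the translates in
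\eqref{diff} separate. For small $h$, everything is governed by the operator
\[
T_h=|h|^{-t}\Delta_h^t(-\Delta)^{-t/2},
\]
whose symbol is a rotated and dilated copy of one fixed function. A single
cutoff shows that this function is an $L^p$ multiplier. That gives the upper
bounds, and the lower bounds follow from the upper bounds by duality.

We use no $K$-functionals, moduli of smoothness, interpolation theorems or
semigroup theory. The only substantial theorem we quote is the Marcinkiewicz
multiplier theorem. Some input of this kind is unavoidable, since for $t=1$ the
first formula in \eqref{DM1} implies the $L^p$-boundedness of the Riesz
transforms.

The ingredients have a history. The convergence of fractional difference
quotients goes back to Butzer and Westphal \cite{BW,We}. The bound
$\|\Delta_h^tf\|_p\lesssim|h|^t\|(-\Delta)^{t/2}f\|_p$ is contained in the work of
Wilmes \cite{Wi}. The use of multipliers to compare directional fractional
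derivatives with potentials goes back to Lizorkin \cite{L}; see also \cite{KT}.
Averaging arguments like Lemma \ref{abel} appear in \cite{M,DLTYY}. Reversing an
inequality through a polarized $L^2$ identity is a standard device
\cite[Chapter IV]{S}, and duality is also the source of the lower bounds for
Gagliardo seminorms in \cite{BSY}. Whatever we need from this list is proved
below.

Section \ref{back} fixes notation and Section \ref{main} states the results.
Section \ref{primer} contains three lemmas, from which the limit formulae follow
in Section \ref{pf1}. The rest of Section \ref{proofs} concerns the convergence
theorem.

\section{Background on function spaces}\label{back}

Throughout, $n\ge1$, $t>0$, $1<p<\infty$ and $p'=p/(p-1)$. We write
$\langle f,g\rangle=\int f\bar g$ and
$\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$. The operator with \emph{symbol} $m$
is the one that multiplies $\hat f$ by $m$. Complex powers are principal values,
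and $d\omega$ is surface measure on $\Sph$ (counting measure if $n=1$).

For $r>0$, let $D^r=(-\Delta)^{r/2}$ have symbol $|\xi|^r$. It preserves the class
\[
\Sz=\{\varphi\in\mathcal S(\R^n):\hat\varphi\in C_c^\infty(\R^n\setminus\{0\})\}.
\]
The \emph{Bessel potential space} $H^{r,p}$ consists of those $f\in L^p$ for which
$D^rf\in L^p$, that is, for which
\begin{equation}\label{dual}
\|D^rf\|_p=\sup\big\{|\langle f,D^r\varphi\rangle|:
\varphi\in\Sz,\ \|\varphi\|_{p'}\le1\big\}
\end{equation}
is finite. Its norm is $\|f\|_{H^{r,p}}=\|f\|_p+\|D^rf\|_p$. The class $\Sz$ is
dense in $L^p$ and in $H^{r,p}$.\footnote{Take $\eta\in C_c^\infty$ equal to $1$
near $0$, and let $\hat\psi_N(\xi)=\eta(\xi/N)-\eta(N\xi)$. Then $\psi_N*g\to g$
in $L^p$ for every $g\in L^p$. Since
$D^r(\psi_N*f)=\psi_N*D^rf=(D^r\psi_N)*f$, the functions $\psi_N*\phi$ with
$\phi\in\mathcal S$ are dense in both spaces.}

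We use the Marcinkiewicz multiplier theorem in the following textbook form
(\cite[Corollary 6.2.5]{G}, \cite[Chapter IV, \S6]{S}). \emph{If $m$ is smooth off
the coordinate hyperplanes and there satisfies
\begin{equation}\label{marc}
|\xi^\alpha\partial^\alpha m(\xi)|\le B\qquad\text{for all }\alpha\in\{0,1\}^n,
\end{equation}
then the operator with symbol $m$ has norm at most $C(n,p)B$ on $L^p$.} Recall
also that composing a symbol with an orthogonal map or a dilation does not change
the norm of the operator.

\section{Main results}\label{main}

For $\omega\in\Sph$, let $\partial_\omega^t$ be the directional derivative of
order $t$, with symbol $(i\omega\cdot\xi)^t$. We shall see that it maps $H^{t,p}$
into $L^p$.

\begin{theorem}\label{limit}
Let $t>0$, $1<p<\infty$ and $f\in H^{t,p}$. Then
\begin{align}
\lim_{s\to t^-}p(t-s)\,\|f\|_{\dot W^{s,p},t}^p
&=\int_{\Sph}\|\partial_\omega^tf\|_p^p\,d\omega
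\approx\|(-\Delta)^{\frac t2}f\|_p^p,\label{top}\\
\lim_{s\to0^+}ps\,\|f\|_{\dot W^{s,p},t}^p
&=|\Sph|\sum_{j=0}^\infty\Big|\binom tj\Big|^p\,\|f\|_p^p.\label{bottom}
\end{align}
In particular, the four limits in \eqref{DM1} and \eqref{DM2} exist, and the four
equivalences hold.
\end{theorem}

For $t=1$ these are the two classical formulae, with their exact constants. The
next statement contains \cite[Theorem 3.2]{DM}, which is the case $0<t<1$.

\begin{theorem}\label{conv}
Let $t>0$ and $1<p<\infty$. Suppose that $f_k\rightharpoonup f$ weakly in $L^p$,
that $s_k\in(0,t)$ tends to $t$, and that
\[
\Lambda:=\sup_k\Big(\|f_k\|_p+(t-s_k)^{\frac1p}\|f_k\|_{\dot W^{s_k,p},t}\Big)
<\infty .
\]
Then $f\in H^{t,p}$ and $\|f\|_{H^{t,p}}\lesssim\Lambda$. Moreover, the following
limit exists and satisfies
\[
\lim_{r\to t^-}\limsup_{k\to\infty}\|(-\Delta)^{\frac r2}f_k\|_p\lesssim\Lambda .
\]
\end{theorem}

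Theorem \ref{conv} rests on a Sobolev inequality, which takes the place of
\cite[Theorem 3.3]{DM} in our argument.

\begin{theorem}\label{sob}
Let $t>0$, $1<p<\infty$, $\frac{3t}4\le s<t$ and $q=2s-t$. For every $f\in L^p$,
\[
\|(-\Delta)^{\frac q2}f\|_p\lesssim
(t-s)\|f\|_p+(t-s)^{\frac1p}\|f\|_{\dot W^{s,p},t}.
\]
\end{theorem}

\section{Fractional differences: A primer}\label{primer}

Since $\binom tj=O(j^{-1-t})$, the coefficients in \eqref{diff} are absolutely
summable. Hence
\begin{equation}\label{trivial}
\|\Delta_h^tf\|_p\lesssim\|f\|_p,
\end{equation}
and $h\mapsto\Delta_h^tf$ is continuous into $L^p$. By the binomial series,
$\Delta_h^t$ has symbol $\sigma(h\cdot\xi)$, where
$\sigma(u)=e^{itu}(1-e^{-iu})^t$. For $|u|<2\pi$, the identity
$1-e^{-iu}=2ie^{-iu/2}\sin(u/2)$ gives
\begin{equation}\label{factor}
\sigma(u)=(iu)^t\,b(u),\qquad b(u)=e^{itu/2}\Big(\frac{\sin(u/2)}{u/2}\Big)^t .
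\end{equation}
The function $b$ is smooth on $(-2\pi,2\pi)$, and $b(0)=1$.

\subsection{Small increments}

For $h\ne0$ and $\omega\in\Sph$, let $T_h$ and $R_\omega$ be the operators with
symbols
\[
\frac{\sigma(h\cdot\xi)}{|h|^t|\xi|^t}\qquad\text{and}\qquad
\frac{(i\omega\cdot\xi)^t}{|\xi|^t},
\]
respectively.

\begin{lemma}\label{key}
For every $p\in(1,\infty)$, the operators $T_h$ and $R_\omega$ are bounded on
$L^p$, uniformly in $h$ and $\omega$. Moreover, for $g\in L^p$ and
$\omega\in\Sph$, we have $T_{\rho\omega}g\to R_\omega g$ in $L^p$ as $\rho\to0^+$.
\end{lemma}

\begin{proof}
For the bounds we may assume, after an orthogonal map and a dilation, that
$h=\omega=e_1$. Choose $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$. By
\eqref{factor},
\[
\frac{\sigma(\xi_1)}{|\xi|^t}
=(\chi b)(\xi_1)\cdot\frac{(i\xi_1)^t}{|\xi|^t}
+\sigma(\xi_1)\cdot\frac{1-\chi(\xi_1)}{|\xi|^t}.
\]
Each of the four factors on the right is an $L^p$ multiplier. Indeed,
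$(\chi b)(\xi_1)$ satisfies \eqref{marc} because $\chi b\in C_c^\infty(\R)$, and
$\sigma(\xi_1)$ is covered by \eqref{trivial}. Both fractions have the form
$a(\xi_1)|\xi|^{-t}$ with $|a(u)|+|ua'(u)|\lesssim|u|^t$. Since
$|\xi^\alpha\partial^\alpha|\xi|^{-t}|\lesssim|\xi|^{-t}$ by homogeneity, the
product rule gives
\[
\big|\xi^\alpha\partial^\alpha\big(a(\xi_1)|\xi|^{-t}\big)\big|
\lesssim|\xi_1|^t|\xi|^{-t}\le1,\qquad\alpha\in\{0,1\}^n,
\]
which is \eqref{marc}. This bounds $T_{e_1}$, and also $R_{e_1}$, whose symbol is
the first fraction.

In view of the uniform bounds, it suffices to prove convergence for $g\in\Sz$. For
small $\rho$, \eqref{factor} gives $T_{\rho\omega}g=R_\omega g_\rho$, where
$\hat g_\rho(\xi)=b(\rho\omega\cdot\xi)\hat g(\xi)$. As $\rho\to0^+$, we have
$\hat g_\rho\to\hat g$ in $C_c^\infty$, so $g_\rho\to g$ in $L^p$.
\end{proof}

Comparing symbols on $\Sz$ and using density, we obtain
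\begin{equation}\label{rep}
\Delta_h^tf=|h|^t\,T_hD^tf,\qquad\partial_\omega^tf=R_\omega D^tf,
\qquad f\in H^{t,p}.
\end{equation}
Together with \eqref{trivial}, this yields
\begin{equation}\label{min}
\|\Delta_h^tf\|_p\lesssim\min\{1,|h|^t\}\,\|f\|_{H^{t,p}}.
\end{equation}

\subsection{Large increments}

\begin{lemma}\label{far}
If $f\in L^p$, then
$\|\Delta_h^tf\|_p^p\to\sum_{j\ge0}\big|\binom tj\big|^p\,\|f\|_p^p$ as
$|h|\to\infty$.
\end{lemma}

\begin{proof}
If $f$ has compact support and $|h|$ exceeds the diameter of the support, then the
terms of \eqref{diff} have disjoint supports, and the two sides are equal. The
general case follows by density and \eqref{trivial}.
\end{proof}

\subsection{Averaging}

\begin{lemma}\label{abel}
Let $G$ be measurable on $(0,\infty)$, with $0\le G(\rho)\le M\min\{1,\rho^{-a}\}$
for some $M,a>0$. If $G(0^+)$ exists, then
\[
\lim_{\varepsilon\to0^+}\varepsilon\int_0^\infty
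G(\rho)\rho^{\varepsilon-1}\,d\rho=G(0^+).
\]
\end{lemma}

\begin{proof}
The substitution $u=\rho^\varepsilon$ turns the expression into
$\int_0^\infty G(u^{1/\varepsilon})\,du$. The integrand tends to $G(0^+)$ for $u<1$
and to $0$ for $u>1$. It is dominated by $M\min\{1,u^{-2}\}$ when
$\varepsilon\le a/2$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{limit}}\label{pf1}

Put
\[
\Phi(\rho)=\int_{\Sph}\|\Delta_{\rho\omega}^tf\|_p^p\,d\omega,\qquad
G_1(\rho)=\rho^{-tp}\Phi(\rho),\qquad G_0(\rho)=\Phi(1/\rho).
\]
In polar coordinates,
\[
\|f\|_{\dot W^{s,p},t}^p=\int_0^\infty G_1(\rho)\rho^{p(t-s)-1}\,d\rho
=\int_0^\infty G_0(\rho)\rho^{ps-1}\,d\rho .
\]
By \eqref{min}, both $G_1$ and $G_0$ are at most a multiple of
$\min\{1,\rho^{-tp}\}$. By \eqref{rep}, Lemmas \ref{key} and \ref{far}, and bounded
convergence on the sphere,
\[
G_1(0^+)=\int_{\Sph}\|\partial_\omega^tf\|_p^p\,d\omega,\qquad
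G_0(0^+)=|\Sph|\sum_{j=0}^\infty\Big|\binom tj\Big|^p\|f\|_p^p .
\]
Lemma \ref{abel}, with $\varepsilon=p(t-s)$ and with $\varepsilon=ps$, now gives the
two limits.

For the equivalence in \eqref{top}, let $g=D^tf$, so that
$\partial_\omega^tf=R_\omega g$. The upper bound is part of Lemma \ref{key}. For the
lower bound, note that
\[
c:=\int_{\Sph}\frac{|\omega\cdot\xi|^{2t}}{|\xi|^{2t}}\,d\omega
\]
is positive and independent of $\xi\neq0$. Plancherel's identity therefore gives
\[
c\,\langle g,\varphi\rangle
=\int_{\Sph}\langle R_\omega g,R_\omega\varphi\rangle\,d\omega,
\]
first for Schwartz functions and then, by density, for all $g\in L^p$ and
$\varphi\in L^{p'}$. Since $\|R_\omega\varphi\|_{p'}\lesssim\|\varphi\|_{p'}$, we
conclude that
\[
\|g\|_p\lesssim\int_{\Sph}\|R_\omega g\|_p\,d\omega
\lesssim\bigg(\int_{\Sph}\|R_\omega g\|_p^p\,d\omega\bigg)^{1/p}.
\]
This proves \eqref{top}, \eqref{bottom}, and hence \eqref{DM1}. The extra term in
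\eqref{inhom} adds $(tp)^{-1/p}\|f\|_p$ to each limit in \eqref{DM1}, which gives
\eqref{DM2}. \qed

\subsection{Proof of Theorem \ref{sob}}

We repeat the duality argument, integrating over $\R^n$ instead of the sphere. By
rotation and scaling,
\[
\int_{\R^n}\frac{|\sigma(h\cdot\xi)|^2}{|h|^{n+2s}}\,dh=\gamma_s|\xi|^{2s},
\qquad\gamma_s:=\int_{\R^n}\frac{|\sigma(h_1)|^2}{|h|^{n+2s}}\,dh .
\]
Here $\gamma_s<\infty$, because $|\sigma(u)|\lesssim\min\{1,|u|^t\}$. Moreover,
$|\sigma(u)|\approx|u|^t$ for $|u|\le1$ by \eqref{factor}, so
\begin{equation}\label{gamma}
\gamma_s\gtrsim\int_{|h|<1}\frac{|h_1|^{2t}}{|h|^{n+2s}}\,dh=\frac{c}{2(t-s)} .
\end{equation}
Fix $\varphi\in\Sz$. Since $t+q=2s$, the theorems of Plancherel and Fubini give,
for $f\in\Sz$,
\begin{equation}\label{polar}
\gamma_s\langle f,D^q\varphi\rangle
=\int_{\R^n}\langle\Delta_h^tf,T_h\varphi\rangle\,\frac{dh}{|h|^{n+q}} .
\end{equation}
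This identity extends to all $f\in L^p$, because both sides are continuous in $f$.
For the right side, note that $0<q<t$ and that, by Lemma \ref{key} and \eqref{min}
with exponent $p'$,
\[
|\langle\Delta_h^tf,T_h\varphi\rangle|
=|\langle f,T_h\Delta_{-h}^t\varphi\rangle|
\lesssim\min\{1,|h|^t\}\,\|f\|_p\|\varphi\|_{H^{t,p'}} .
\]
Now insert \eqref{gamma} and $\|T_h\varphi\|_{p'}\lesssim\|\varphi\|_{p'}$ into
\eqref{polar}. By \eqref{dual},
\[
\|D^qf\|_p\lesssim(t-s)\int_{\R^n}\frac{\|\Delta_h^tf\|_p}{|h|^{n+q}}\,dh .
\]
The integral over $|h|\ge1$ is $\lesssim\|f\|_p$, by \eqref{trivial} and $q\ge t/2$.
As $s-q=t-s$, H\"older's inequality bounds the integral over $|h|<1$ by
\[
\|f\|_{\dot W^{s,p},t}\bigg(\int_{|h|<1}|h|^{(t-s)p'-n}\,dh\bigg)^{1/p'}
\approx(t-s)^{\frac1p-1}\|f\|_{\dot W^{s,p},t}.
\]
The theorem follows. \qed

\subsection{Proof of Theorem \ref{conv}}

Let $q_k=2s_k-t$, so that $q_k\to t$. For all large $k$, Theorem \ref{sob} gives
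\begin{equation}\label{qk}
\|D^{q_k}f_k\|_p\lesssim\Lambda .
\end{equation}
If $\varphi\in\Sz$, then $D^{q_k}\varphi\to D^t\varphi$ in $L^{p'}$, and therefore
\[
|\langle f,D^t\varphi\rangle|=\lim_{k\to\infty}|\langle f_k,D^{q_k}\varphi\rangle|
\lesssim\Lambda\|\varphi\|_{p'} .
\]
Since also $\|f\|_p\le\Lambda$, we have $f\in H^{t,p}$ and
$\|f\|_{H^{t,p}}\lesssim\Lambda$.

For the last assertion we use a form of the usual moment inequality: if
$\frac t2\le r<q<t$ and $g\in H^{q,p}$, then
\begin{equation}\label{moment}
\Gamma(1+q-r)\,\|D^rg\|_p\le\|D^qg\|_p+C(q-r)\|g\|_p,
\end{equation}
where $C=C(n,p,t)$. To prove it, let $P_u$ be the Poisson integral, with symbol
$e^{-u|\xi|}$. It preserves $\Sz$ and is a contraction on $L^{p'}$. The function
$|\xi|^qe^{-|\xi|}$ satisfies \eqref{marc} uniformly in $q\in[\frac t2,t]$, so by
scaling $D^qP_u$ has norm $\lesssim u^{-q}$ on $L^{p'}$. For $\varphi\in\Sz$ with
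$\|\varphi\|_{p'}\le1$, comparison of symbols gives
\[
\Gamma(q-r)\,\langle g,D^r\varphi\rangle
=\int_0^\infty u^{q-r-1}\langle g,D^qP_u\varphi\rangle\,du .
\]
Bound the pairing on the right by $\|D^qg\|_p$ for $u<1$ and by $Cu^{-q}\|g\|_p$ for
$u\ge1$. The integral is then at most $\|D^qg\|_p/(q-r)+C\|g\|_p/r$ in modulus, and
\eqref{moment} follows on multiplying by $q-r$.

Put $F(r)=\limsup_k\|D^rf_k\|_p$ for $\frac t2\le r<t$. Applying \eqref{moment} to
$f_k$ with $q=q_k$, and using \eqref{qk}, we get $F(r)\lesssim\Lambda$. Applying it
with a fixed $q\in(r,t)$, we get
\[
\Gamma(1+q-r)F(r)\le F(q)+C(q-r)\Lambda .
\]
Letting first $q\to t^-$ and then $r\to t^-$ shows that
$\limsup_{r\to t^-}F(r)\le\liminf_{q\to t^-}F(q)$. Thus $\lim_{r\to t^-}F(r)$ exists
and is $\lesssim\Lambda$. \qed

\begin{remark}
Taking $f_k=f$ in Theorem \ref{conv} shows that
$(t-s)\|f\|_{\dot W^{s,p},t}^p\to\infty$ as $s\to t^-$ whenever
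$f\in L^p\setminus H^{t,p}$. So, for every $t>0$, finiteness of the limit in
\eqref{top} characterizes $H^{t,p}$ within $L^p$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BBM} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev
spaces}, in: Optimal Control and Partial Differential Equations, IOS, Amsterdam,
2001, 439--455.

\bibitem{BSY} D. Brazke, A. Schikorra and P.-L. Yung,
\emph{Bourgain--Brezis--Mironescu convergence via Triebel--Lizorkin spaces}, Calc.
Var. Partial Differential Equations \textbf{62} (2023); arXiv:2109.04159.

\bibitem{BW} P. L. Butzer and U. Westphal, \emph{An access to fractional
differentiation via fractional difference quotients}, in: Lecture Notes in Math.
\textbf{457}, Springer, 1975, 116--145.

\bibitem{DLTYY} O. Dom\'inguez, Y. Li, S. Tikhonov, D. Yang and W. Yuan, \emph{A
unified approach to self-improving property via $K$-functionals}, arXiv:2309.02597.

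\bibitem{DM} O. Dom\'inguez and M. Milman,
\emph{Bourgain--Brezis--Mironescu--Maz'ya--Shaposhnikova limit formulae for
fractional Sobolev spaces via interpolation and extrapolation}, Calc. Var. Partial
Differential Equations \textbf{62} (2023); arXiv:2111.06297. Theorem numbers refer
to the arXiv version of November 2021.

\bibitem{DM26} O. Dom\'inguez and M. Milman, \emph{Quantitative
$\Gamma$-convergence: a variational extrapolation framework}, arXiv:2610.06645.

\bibitem{G} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Springer, New
York, 2014.

\bibitem{KT} Yu. Kolomoitsev and S. Tikhonov, \emph{Properties of moduli of
smoothness in $L_p(\R^d)$}, J. Approx. Theory \textbf{257} (2020); arXiv:1907.12788.

\bibitem{L} P. I. Lizorkin, \emph{Generalized Liouville differentiation and the
multiplier method in the theory of imbeddings of classes of differentiable
functions}, Proc. Steklov Inst. Math. \textbf{105} (1969), 105--202.

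\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{On the Bourgain, Brezis, and
Mironescu theorem concerning limiting embeddings of fractional Sobolev spaces}, J.
Funct. Anal. \textbf{195} (2002), 230--238.

\bibitem{M} M. Milman, \emph{Notes on limits of Sobolev spaces and the continuity of
interpolation scales}, Trans. Amer. Math. Soc. \textbf{357} (2005), 3425--3442.

\bibitem{S} E. M. Stein, \emph{Singular Integrals and Differentiability Properties
of Functions}, Princeton Univ. Press, Princeton, 1970.

\bibitem{We} U. Westphal, \emph{An approach to fractional powers of operators via
fractional differences}, Proc. London Math. Soc. (3) \textbf{29} (1974), 557--576.

\bibitem{Wi} G. Wilmes, \emph{On Riesz-type inequalities and $K$-functionals related
to Riesz potentials in $\R^N$}, Numer. Funct. Anal. Optim. \textbf{1} (1979),
57--77.

\end{thebibliography}

\end{document}
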